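\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Heat kernels on regular graphs by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Chinta, Jorgenson and Karlsson which expands the heat kernel of a finite or infinite regular graph in $I$-Bessel functions. The proof takes place on the graph itself and consists of one count of geodesics, an odd reflection and the binomial theorem. Nothing is used about the Bessel functions except their defining series. The generalized Ihara formula for vertex transitive graphs is then deduced without an integral transform.
\end{abstract}

\section{Introduction}

Fix an integer $q\geq1$, a $(q+1)$-regular graph $X$ and a vertex $x_0$. The graph may be finite or infinite, and it may have loops and multiple edges. Write $K_X(t,x_0,x)$ for its heat kernel and $c_m(x)$ for the number of \emph{geodesics}, meaning paths without backtracking, of length $m$ from $x_0$ to $x$. Our purpose is to give a simple proof of the main theorem of Chinta, Jorgenson and Karlsson \cite{CJK}.

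\begin{thm}\label{thm:main}
For every $t\geq0$ and every vertex $x$,
\[
K_X(t,x_0,x)=e^{-(q+1)t}\sum_{m=0}^{\infty}b_m(x)\,q^{-m/2}I_m(2\sqrt q\,t),
\]
where $b_m=c_m-(q-1)(c_{m-2}+c_{m-4}+\cdots)$ and terms of negative index are zero. The series converges absolutely.
\end{thm}

The idea is the following. Suitably normalized, the sums $c_{m-1}+c_{m-3}+\cdots$ form a sequence $w_0=0,w_1,w_2,\dots$ on which the adjacency operator acts by moving the index one step in each direction. We extend the sequence to $\mathbb Z$ by $w_{-m}=-w_m$. Exponentiating the two shifts produces the Bessel functions, and the terms belonging to the displacements $m$ and $-m$ add up to $q^{-m/2}b_m$. The entire argument is Proposition \ref{prop:count} together with subsection \ref{sub:proof}.

Several proofs are known. In \cite{CJK} a series for the heat kernel of the regular tree is checked against the heat equation, coefficient by coefficient, and is then summed over the covering group. A second derivation on the tree, by inversion of the horospherical transform, is sketched there; see also the earlier work of Cowling, Meda and Setti \cite{CMS}. Kousaka \cite[Theorem 6.1]{Kou18} uses the heat equation to prove a one-parameter deformation of the formula. Gong, Li and Liu \cite{GLL} obtain the heat kernel from a holomorphic functional calculus, which rests on Cauchy's formula and on polynomials of Chebyshev type.

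The shortest argument that we can assemble from the literature is also the closest to ours. One starts from the recurrence for $c_m$, whose first step is exceptional, and converts it into a recurrence for $b_m$, whose first step is exceptional in another way. Solving the latter gives $b_m=2q^{m/2}T_m(A/2\sqrt q)c_0$ for $m\geq1$, where $A$ is the adjacency operator and $T_m$ is the Chebyshev polynomial. This is carried out for finite graphs by Ba\v si\'c, Smajlovi\'c and \v Sabanac \cite[Section 2.3]{BSS}. One then invokes the Jacobi--Anger expansion of the exponential in the $T_m$, and justifies substituting the operator $A/2\sqrt q$, whose spectrum need not lie in $[-1,1]$. The proof below has a single recurrence, with no exceptional step, and never solves it. It needs neither Chebyshev polynomials nor an expansion theorem. It also dispenses with the covering tree, with spectral theory, and with all identities and estimates for Bessel functions.

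The ingredients are classical, and we claim only their assembly into a proof. Proposition \ref{prop:count} is the Hecke relation for regular graphs; see \cite{Ser97} or \cite[Section 1.4]{DSV}, where it is expressed through Chebyshev polynomials of the second kind. Its normalized form (\ref{eq:wave}) is the discrete wave equation studied in \cite{BL,AMPS}. The idea of obtaining a diffusion by averaging a wave is that of the transmutation formulas of Kannai \cite{Kan} and, for Markov chains, Carne \cite{Car}. The odd reflection is the usual method of images.

For completeness we also deduce the two other results stated in the introduction of \cite{CJK}. Let $N_m^0$ count the closed geodesics of length $m$ which start at $x_0$, and put
\[
\zeta_X(u)=\exp\Big(\sum_{m=1}^\infty\frac{N_m^0}{m}u^m\Big).
\]

\begin{cor}\label{cor:diag}
If $X$ is vertex transitive and $K_{q+1}(t)$ is the diagonal value of the heat kernel of the $(q+1)$-regular tree, then
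\[
K_X(t,x_0,x_0)=K_{q+1}(t)+e^{-(q+1)t}\sum_{m=1}^\infty N_m^0\,q^{-m/2}I_m(2\sqrt q\,t).
\]
\end{cor}

\begin{thm}\label{thm:ihara}
If $X$ is vertex transitive and $\mu$ is the spectral measure of its Laplacian at $x_0$, then for $|u|<1/q$
\[
\zeta_X(u)^{-1}=(1-u^2)^{(q-1)/2}\exp\Big(\int\log\big(1-(q+1-\lambda)u+qu^2\big)\,d\mu(\lambda)\Big).
\]
\end{thm}

These are proved in subsection \ref{sub:transitive} and section \ref{sec:ihara}, neither of which is needed for Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Graphs}

Our conventions are those of \cite{Ser03}. Each edge $y$ has an origin $o(y)$, a terminus $t(y)$ and a reverse $\bar y\neq y$, and each vertex is the origin of $q+1$ edges. A path of length $m$ is a sequence of edges $y_1,\dots,y_m$ with $t(y_i)=o(y_{i+1})$. It is a geodesic if $y_{i+1}\neq\bar y_i$ for all $i$. The empty path at $x_0$ is a geodesic, so $c_0$ is the indicator function $\delta$ of $x_0$. A geodesic which ends where it starts is a \emph{geodesic loop}, and it is a \emph{closed geodesic} if also $y_m\neq\bar y_1$. The adjacency operator is
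\[
Af(x)=\sum_{o(y)=x}f(t(y)).
\]

\subsection{Counting geodesics}

For $m\geq0$ put
\[
s_m=c_{m-1}+c_{m-3}+\cdots,
\]
so that $s_0=0$ and $s_1=\delta$.

\begin{prop}\label{prop:count}
For every $m\geq1$,
\[
As_m=s_{m+1}+qs_{m-1}\qquad\text{and}\qquad b_m=s_{m+1}-qs_{m-1}.
\]
\end{prop}

\begin{proof}
Let $\gamma$ be a geodesic from $x_0$ to $x$ and let $o(y)=x$. Form $\gamma*y$ by deleting the last edge of $\gamma$ if that edge is $\bar y$, and by appending $y$ otherwise. The map $\gamma\mapsto\gamma*y$ is a bijection onto the geodesics from $x_0$ to $t(y)$, since the same operation with $\bar y$ undoes it. Hence $As_m(x)$ counts the pairs $(\gamma,y)$ for which $\gamma*y$ has one of the lengths $m-1,m-3,\dots$. A geodesic $\gamma$ of length $m$ lies in one such pair, a geodesic of length $m-2,m-4,\dots$ lies in $q+1$, and no other occurs. Thus
\[
As_m=c_m+(q+1)s_{m-1},\qquad\text{while by definition}\qquad b_m=c_m-(q-1)s_{m-1}.
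\]
Now use $c_m+s_{m-1}=s_{m+1}$.
\end{proof}

In particular $0\leq s_{m+1}\leq As_m$, so $s_m\leq(q+1)^{m-1}$ at every vertex.

\subsection{The Laplacian and its heat kernel}

The Laplacian is $\Delta=q+1-A$. The heat kernel is the bounded solution of $\partial_tK=-\Delta K$ with initial value $\delta$, namely
\begin{equation}\label{eq:heat}
K_X(t,x_0,\cdot)=e^{-(q+1)t}\sum_{n=0}^\infty\frac{t^n}{n!}A^n\delta .
\end{equation}
We recall why. Since $0\leq A^n\delta\leq(q+1)^n$, the right-hand side is bounded by $1$, and termwise differentiation shows that it is a solution. The difference $f$ of two bounded solutions satisfies $f(t)=-\int_0^t\Delta f$. Iterating this gives $|f(t,x)|\leq\sup|f|\cdot(2(q+1)t)^n/n!$ for all $n$, so $f=0$.

\subsection{The $I$-Bessel function}

For $m\in\mathbb Z$, the series defining the $I$-Bessel function of order $|m|$ can be written as
\begin{equation}\label{eq:bessel}
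I_{|m|}(2z)=\sum_{\substack{j,k\geq0\\ j-k=m}}\frac{z^{j+k}}{j!\,k!}.
\end{equation}

\section{Heat kernels on regular graphs}

\subsection{The method of images}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\geq0$ set
\[
w_m=q^{(1-m)/2}s_m,\qquad w_{-m}=-w_m,
\]
which is consistent because $s_0=0$. Then
\begin{equation}\label{eq:wave}
Aw_m=\sqrt q\,(w_{m+1}+w_{m-1})\qquad\text{for all }m\in\mathbb Z.
\end{equation}
Indeed, this is Proposition \ref{prop:count} for $m>0$, it follows by oddness for $m<0$, and both sides vanish for $m=0$.

Apply (\ref{eq:wave}) $n$ times to $w_1=\delta$. By the binomial theorem,
\[
A^n\delta=q^{n/2}\sum_{j+k=n}\frac{n!}{j!\,k!}\,w_{1+j-k}.
\]
Therefore, by (\ref{eq:heat}) and (\ref{eq:bessel}),
\begin{equation}\label{eq:images}
e^{(q+1)t}K_X(t,x_0,\cdot)
=\sum_{j,k\geq0}\frac{(\sqrt q\,t)^{j+k}}{j!\,k!}\,w_{1+j-k}
=\sum_{m\in\mathbb Z}I_{|m|}(2\sqrt q\,t)\,w_{1+m}.
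\end{equation}
The double series converges absolutely, since $|w_{1+j-k}|\leq(q+1)^{j+k}$, so its terms may be grouped at will. The coefficient of $I_0$ is $w_1=b_0$. For $m\geq1$ the coefficient of $I_m$ is
\[
w_{1+m}+w_{1-m}=w_{m+1}-w_{m-1}=q^{-m/2}(s_{m+1}-qs_{m-1})=q^{-m/2}b_m.\qedhere
\]
\end{proof}

If (\ref{eq:images}) is grouped according to $w_1,w_2,\dots$ instead, the coefficient of $w_m$ is $I_{m-1}-I_{m+1}$. Up to normalization this is the Dirichlet heat kernel of the discrete half-line, with a source at $1$ and its negative image at $-1$; compare \cite[Example 16]{CJKS}. The image accounts for the negative terms in $b_m$.

\subsection{Regular trees}

Suppose that $X$ is the tree and that $x$ is at distance $r$ from $x_0$. There is exactly one geodesic from $x_0$ to $x$. So $b_r(x)=1$, $b_{r+2j}(x)=1-q$ for $j\geq1$, and the remaining $b_m(x)$ vanish. Theorem \ref{thm:main} becomes
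\[
K_X(t,x_0,x)=e^{-(q+1)t}q^{-r/2}\Big(I_r(2\sqrt q\,t)-(q-1)\sum_{j=1}^\infty q^{-j}I_{r+2j}(2\sqrt q\,t)\Big).
\]
Thus \cite[Proposition 3.1]{CJK}, on which the original proof rests, is recovered as a special case.

\subsection{Vertex transitive graphs}\label{sub:transitive}

To pass from geodesic loops to closed geodesics one has to count tails. The next statement is equivalent to \cite[Proposition 2.1]{CJK}. We count edge by edge, as Kousaka does in \cite[Section 3]{Kou17}.

\begin{prop}\label{prop:tails}
Suppose that $X$ is vertex transitive and $m\geq1$. Then $b_m(x_0)=N_m^0$ if $m$ is odd, and $b_m(x_0)=N_m^0-(q-1)$ if $m$ is even.
\end{prop}

\begin{proof}
At every vertex there are $c_m^0=c_m(x_0)$ geodesic loops of length $m$. Among those with first edge $y$, let $\tau_m(y)$ be the number which end with $\bar y$, and let $\nu_m(y)$ be the number of the others, which are closed geodesics. The bijection
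\[
(y,y_2,\dots,y_m)\mapsto(\bar y,\bar y_m,\dots,\bar y_2)
\]
shows that $\nu_m(y)=\nu_m(\bar y)$.

Removing the first and last edges identifies the loops counted by $\tau_{m+2}(\bar y)$ with the geodesic loops of length $m$ at $o(y)$ which neither begin with $y$ nor end with $\bar y$. Each of these two conditions excludes $\nu_m(y)+\tau_m(y)$ loops, by reversal, and $\tau_m(y)$ loops are excluded twice. Hence
\[
\tau_{m+2}(\bar y)=c_m^0-2\nu_m(y)-\tau_m(y).
\]
Since $\tau_1=\tau_2=0$, induction gives $\tau_m(\bar y)=\tau_m(y)$ for all $m$ and $y$. Summing over the edges with origin $x_0$, and writing $\tau_m^0=c_m^0-N_m^0$, we get
\[
\tau_{m+2}^0=(q+1)c_m^0-2N_m^0-\tau_m^0=\tau_m^0+(q-1)c_m^0 .
\]
So $N_m^0=c_m^0-(q-1)(c_{m-2}^0+c_{m-4}^0+\cdots)$, with only positive indices in the sum. For even $m$ the definition of $b_m(x_0)$ has the further term $-(q-1)c_0(x_0)=-(q-1)$.
\end{proof}

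The tree is vertex transitive and has no closed geodesics of positive length. Applying Theorem \ref{thm:main} and Proposition \ref{prop:tails} to $X$ and to the tree, and subtracting, proves Corollary \ref{cor:diag}.

\section{Ihara formulas}\label{sec:ihara}

\subsection{A formula for every regular graph}

On square summable functions $A$ is self-adjoint of norm at most $q+1$. The spectral theorem gives finite signed measures $\mu_x$ on $[0,2(q+1)]$ such that $(f(\Delta)\delta)(x)=\int f\,d\mu_x$ for continuous $f$, and $\mu=\mu_{x_0}$. For $\lambda$ in this interval put
\[
P(u,\lambda)=1-(q+1-\lambda)u+qu^2 .
\]
The reciprocals of its roots have product $q$ and a real sum of absolute value at most $q+1$, so they have modulus at most $q$. Thus $\log P$, normalized to vanish at $u=0$, is holomorphic for $|u|<1/q$.

\begin{prop}\label{prop:log}
For every $(q+1)$-regular graph, every vertex $x$ and $|u|<1/q$,
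\[
\sum_{m=1}^\infty\frac{b_m(x)}{m}u^m=-\int\log P(u,\lambda)\,d\mu_x(\lambda).
\]
\end{prop}

\begin{proof}
Since $0\leq s_{m+1}\leq A^m\delta$, the series $F=\sum_{m\geq0}s_{m+1}u^m$ converges in $\ell^2$ for small $u$. The two identities of Proposition \ref{prop:count} say that $P(u,\Delta)F=\delta$ and $\sum_{m\geq0}b_mu^m=(1-qu^2)F$. Consequently
\[
\sum_{m=0}^\infty b_m(x)u^m=\int\frac{1-qu^2}{P(u,\lambda)}\,d\mu_x(\lambda)
=\int\Big(1-u\frac{\partial}{\partial u}\log P(u,\lambda)\Big)\,d\mu_x(\lambda).
\]
Cancel the constant terms, divide by $u$ and integrate from $0$. This proves the formula for small $u$. Its right-hand side is holomorphic for $|u|<1/q$, so the Taylor series represents it on that whole disc.
\end{proof}

\subsection{The zeta function of a vertex transitive graph}

Let $X$ be vertex transitive and take $x=x_0$. By Propositions \ref{prop:tails} and \ref{prop:log},
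\[
\log\zeta_X(u)+\frac{q-1}{2}\log(1-u^2)
=\sum_{m=1}^\infty\frac{b_m(x_0)}{m}u^m
=-\int\log P(u,\lambda)\,d\mu(\lambda).
\]
Exponentiating gives Theorem \ref{thm:ihara}.

\end{document}
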